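\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{taller}[theorem]{$\!\!$}
\newenvironment{blanko}[1]{\begin{taller}{\normalfont\bfseries #1}\normalfont}{\end{taller}}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\up}{{\uparrow}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathrm{I}}
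\newcommand{\II}{\mathrm{II}}

\title{Undecking upho lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A poset is upho if each of its principal filters is isomorphic to the whole. Hopkins and Lewis asked whether every upho lattice is the divisibility order of a monoid, and left open whether a finite lattice can be the core of infinitely many upho lattices. Matsuoka conjectured a positive answer to the first question. We disprove the conjecture and count the upho lattices with any given core of rank two. The rank-two lattice with $n$ atoms is the core of countably infinitely many upho lattices for $n=3$, all of which we list, and of continuum many for $n\geq4$. At most $n^n$ of them come from monoids. The method is to read self-similarity as a pseudo-simplicial undecking of the nerve, following the work of Batanin, Kock and Weber on operadic categories, and to store information in a single coherence cell.
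\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Background}

Stanley~\cite{Stanley} called a graded poset \emph{upper homogeneous}, or \emph{upho}, if every principal filter is isomorphic to the poset itself. The standard source of examples is algebra: a left-cancellative monoid with finitely many generators and homogeneous relations is upho under left divisibility. Posets of this form are called \emph{multiplicable}, or \emph{colourable}.

Upho posets in general are very numerous. Gao, Guo, Seetharaman and Seidel~\cite{GGSS} showed that they have uncountably many rank generating functions. For lattices the situation looks better. Hopkins~\cite{Hopkins:note} proved that the rank generating function of an upho lattice is determined by its \emph{core}, the finite interval below the join of the atoms. In~\cite{Hopkins:I} he proposed to classify upho lattices, and asked about the number $\kappa(L)$ of upho lattices with a given core $L$.

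Hopkins and Lewis~\cite{HL} proved that each $L$ is the core of only finitely many multiplicable lattices, and that $\kappa(L)$ is finite when $L$ has no nontrivial automorphism. For the lattice $M_n$ of rank two with $n$ atoms, they showed that $\kappa(M_2)=2$ and that $\kappa(M_n)$ is at least the number of partitions of $n$. They left two questions open:
\begin{enumerate}
\item Is every upho lattice multiplicable?
\item Is $\kappa(L)$ always finite, or at least countable?
\end{enumerate}
For posets, the analogue of (1) was conjectured by Fu, Peng and Zhang~\cite{FPZ}. Matsuoka~\cite{Matsuoka} disproved it by means of the Petersen graph, and conjectured that the statement does hold for lattices \cite[Conjecture~4.6]{Matsuoka}.

Our starting point lies in a different subject. An operadic category~\cite{BM} is a category in which arrows have formal fibres. Garner, Kock and Weber~\cite{GKW} interpreted such a structure as an \emph{undecking}: the fibres supply an extra face operator, which exhibits the nerve as the decalage of another simplicial object. Batanin, Kock and Weber~\cite{BKW} showed that in general the undecking is a pseudo-simplicial groupoid, with one family of nontrivial coherence cells $\beta$. They also showed that these cells carry essential information, namely the cardinality functor.

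\subsection*{Contributions of this paper}

We apply this idea to upho posets. An isomorphism from a principal filter to the whole poset is a fibre functor on the opposite poset. Our guiding principle is that

\begin{quote}
\emph{self-similarity undecks the nerve of a poset up to coherent automorphisms, and a monoid structure is a strict undecking.}
\end{quote}

Question (1) thus asks whether the cells $\beta$ can always be removed, and question (2) asks how much they can remember. It turns out that a single cell can remember an arbitrary set of integers.

\medskip
\noindent{\bf Main Theorem.} (\ref{cor:mult}, \ref{thm:continuum}, \ref{thm:three}) \emph{We have
\[
\kappa(M_3)=\aleph_0,\qquad \kappa(M_n)=2^{\aleph_0}\quad\text{for all } n\geq4 .
\]
At most $n^n$ of the upho lattices with core $M_n$ are multiplicable.}
\medskip

Both questions therefore have a negative answer, and Matsuoka's conjecture is false. Together with $\kappa(M_2)=2$, the theorem determines $\kappa$ in rank two. The only cores with fewer elements than $M_3$ are the two-element chain and $M_2$, and their realisations are multiplicable~\cite{HL}. So the counterexamples have a core of the smallest possible size.

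One of them can be written down at once. Its elements are the triples $(k,l,a)$ with $k,l\in\N$ and $a\in\Z/2^l$, and
\[
(k,l,a)\leq(k',l',a')\iff k\leq k',\quad l\leq l',\quad a'\equiv4^{k'-k}a \pmod{2^l}.
\]
We verify this example in~\ref{ex:dyadic}.

\medskip
\emph{Presenting the undecking.} For a core of rank two, the whole undecking is generated by $n$ cells, and these need only be natural. The higher coherence equation imposes no further condition.

\medskip
\noindent{\bf Coherence Theorem.} (\ref{thm:coherence}) \emph{The upho lattices with core $M_n$ are exactly those presented by a function $f$ on an $n$-element alphabet and $n$ elements $h_a$ of a self-similar group, subject to two naturality conditions.}
\medskip

With all $h_a$ trivial one recovers the monoids $\langle A\mid af(a)=bf(b)\rangle$ of~\cite{HL}. In Section~\ref{sec:cells} we solve the naturality conditions with one nontrivial cell, whose values on an infinite set of words can be prescribed freely. The idea of producing a continuum of locally isomorphic homogeneous objects by a $\Z/2$-valued twist occurs, for vertex-transitive graphs, in the work of de la Salle and Tessera~\cite{dlST}. It guided our search, though we do not use their construction.

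\medskip
\emph{Three atoms.} For $M_3$ the cells can remember only one number, a delay, and we obtain a complete list.

\medskip
\noindent{\bf Theorem.} (\ref{thm:three}) \emph{The upho lattices with core $M_3$ are three sporadic lattices and two families $\I_j$ and $\II_j$, with $1\leq j\leq\infty$. Exactly four of them are multiplicable.}

\subsection*{Outlook}

Taking products gives cores of every rank $r\geq2$ with continuum many realisations (Corollary~\ref{cor:product}). We have not determined $\kappa$ for the familiar cores of higher rank, such as Boolean lattices. There three atoms can span a cube, and we expect the higher coherence equation to become a real constraint. Our examples also say nothing about Matsuoka's conjecture that every upho poset shares its rank generating function with a monoid \cite[Conjecture~4.7]{Matsuoka}.

\section{Upho lattices}

\subsection*{Conventions}

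An \emph{upho poset} is an infinite poset $P$, with a least element $0$ and a rank function to $\N$ with finite fibres, such that $\up x=\{y\mid y\geq x\}$ is isomorphic to $P$ for every $x$. Covers $x\lessdot y$ raise the rank by one. We write $P_{\leq k}$ for the subposet of elements of rank at most $k$.

The poset $P$ is \emph{multiplicable} if it carries a left-cancellative monoid structure whose left-divisibility order is the given order. The \emph{core} of an upho lattice is the interval from $0$ to the join of the atoms. We count upho lattices up to isomorphism. They are countable structures, so $\kappa(L)\leq2^{\aleph_0}$.

\subsection*{Cores of rank two}

Let $n\geq2$, and let $P$ be an upho lattice with core $M_n$. Each $x$ has $n$ upper covers. Any two of them have the same join $\Delta x$, which covers all of them.

An \emph{edge} is a cover relation. We write $\Out(x)$ and $\In(x)$ for the sets of edges starting and ending at $x$. For an edge $s=(x\lessdot y)$ put
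\[
Fs=(y\lessdot\Delta x),\qquad\text{so that}\qquad F^2s=(\Delta x\lessdot\Delta y).
\]
Two distinct edges $s,s'\in\Out(x)$ are \emph{twins} if $F^2s=F^2s'$. We use the same word for the corresponding atoms when $x=0$. The \emph{star} of $x$ is the subset $F(\Out(x))$ of $\In(\Delta x)$.

A \emph{move} changes one interior element of a saturated chain. It necessarily replaces two consecutive edges $s,Fs$ by $s',Fs'$. The first part of the next lemma is a case of an argument in \cite[\S3]{HL}.

\begin{lemma}\label{lem:connected}
\begin{enumerate}
\item Any two saturated chains from $x$ to $y$ are connected by moves.
\item Any two edges in $\In(y)$ are connected by a sequence of edges in which consecutive terms lie in a common star.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we use induction on the length. If the chains start with the same edge, we are done. Otherwise they start with distinct covers $a,b$ of $x$, so $\Delta x\leq y$. Choose a saturated chain from $\Delta x$ to $y$. By induction the two given chains are connected to its extensions by $x\lessdot a\lessdot\Delta x$ and by $x\lessdot b\lessdot\Delta x$. These extensions differ by a move.

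For (2), apply (1) to chains from $0$ to $y$. A move either keeps the last edge or replaces it by another edge in a common star.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $P,P'$ be upho lattices with core $M_n$, and let $\psi:P_{\leq k}\to P'_{\leq k}$ be an isomorphism. For each $y\in P$ of rank $k$, let $\psi_y:\Out(y)\to\Out(\psi y)$ be a bijection with $\psi_y(Fs)=F(\psi s)$ for all $s\in\In(y)$. Then $\psi$ extends to an isomorphism $P_{\leq k+1}\to P'_{\leq k+1}$ inducing the $\psi_y$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:connected}(2), the set of elements of rank $k+1$ is the quotient of the set of edges starting in rank $k$ by the equivalence relation generated by the stars. The bijections $\psi_y$ carry the star of $x$ onto the star of $\psi x$.
\end{proof}

\section{The undecking of an upho poset}

Let $P$ be an upho poset and $G=\Aut(P)$. Choose isomorphisms $\varphi_x:P\to\up x$ with $\varphi_0=\id$. For $x,y\in P$ and $g\in G$ put
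\[
x\cdot y=\varphi_x(y),\qquad g|_x=\varphi_{gx}^{-1}\,g\,\varphi_x,\qquad \beta(x,y)=\varphi_{x\cdot y}^{-1}\,\varphi_x\,\varphi_y .
\]
Both $g|_x$ and $\beta(x,y)$ belong to $G$, since two isomorphisms onto the same filter differ by an automorphism. By construction,
\begin{equation}\label{eq:assoc}
g(x\cdot y)=gx\cdot g|_x(y),\qquad x\cdot(y\cdot w)=(x\cdot y)\cdot\beta(x,y)(w).
\end{equation}
Bracketing the composites $g\varphi_x\varphi_y$ and $\varphi_x\varphi_y\varphi_w$ in two ways gives
\begin{align}
g|_{x\cdot y}\;\beta(x,y)&=\beta(gx,\,g|_x(y))\;(g|_x)|_y, \label{eq:natural}\\
\beta(x\cdot y,\,\beta(x,y)(w))\;\beta(x,y)|_w&=\beta(x,\,y\cdot w)\;\beta(y,w). \label{eq:cube}
\end{align}

\begin{blanko}{The simplicial picture.}
In the category $P\op$ the object $0$ is terminal, and the slice over $x$ is $(\up x)\op$. So $\varphi_x^{-1}$ is a fibre functor: it assigns to an arrow $y\to x$ the object $x\backslash y=\varphi_x^{-1}(y)$.

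Let $X_m$ be the action groupoid of $G$ on the chains $x_1\leq\dots\leq x_m$. Omitting and repeating entries makes $X_1,X_2,\ldots$ into the nerve of $P\op$ modulo $G$. To undeck it we add a degeneracy, which prefixes $0$, and a top face
\[
(x_1\leq\dots\leq x_m)\longmapsto(x_1\backslash x_2\leq\dots\leq x_1\backslash x_m),\qquad g\longmapsto g|_{x_1}.
\]
Applying the top face twice differs from omitting $x_1$ and applying it once. The two results are compared by $\beta(x_1,x_1\backslash x_2)$. Equation~\eqref{eq:natural} is the naturality of this cell, and~\eqref{eq:cube} is the coherence cube.

This is the shape of the operadic nerve of~\cite{BKW}, with $G$ in place of the symmetric groups. When all cells are trivial, the fibre functors make $P\op$ a unary operadic category. The proofs below use only the displayed identities.
\end{blanko}

The following criterion is that of Hopkins and Lewis \cite[\S3]{HL}, in the present notation.

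\begin{proposition}\label{prop:strict}
An upho poset is multiplicable if and only if the $\varphi_x$ can be chosen so that all $\beta(x,y)$ are trivial. This holds in particular if every automorphism fixes every atom.
\end{proposition}

\begin{proof}
If the cells are trivial, then $x\cdot y$ is associative by~\eqref{eq:assoc}. It has unit $0$, is left-cancellative, and induces the given order. Conversely, in a monoid take $\varphi_x$ to be left multiplication by $x$.

If $G$ fixes the atoms, then the formula $g(a\cdot y)=a\cdot g|_a(y)$, for $a$ an atom, shows by induction on the rank that $G$ is trivial.
\end{proof}

\section{Coherence in rank two}

Let $A$ be a set of $n\geq2$ letters, and $A^*$ the rooted tree of words, with empty word $\eps$. For an automorphism $g$ of this tree and a word $u$, the \emph{section} $g|_u$ is defined by $g(uw)=g(u)\,g|_u(w)$. A group of automorphisms is \emph{self-similar} if it is closed under sections~\cite{Nekrashevych}.

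\begin{definition}\label{def:datum}
A \emph{coherent datum} on $A$ consists of a self-similar group $G$, a function $f:A\to A$, and \emph{cells} $h_a\in G$ for $a\in A$, such that for every $g\in G$:
\begin{enumerate}
\item[(C1)] $g|_a(f(a))=f(g(a))$ for all $a\in A$;
\item[(C2)] the element $\theta(g)=h_{g(a)}^{-1}\;g|_{af(a)}\;h_a$ does not depend on $a$.
\end{enumerate}
Let $\sim$ be the equivalence relation on $A^*$ generated by the \emph{moves}
\[
u\,a\,f(a)\,h_a(w)\;\sim\;u\,b\,f(b)\,h_b(w)\qquad(a,b\in A,\ u,w\in A^*).
\]
Let $P(f,h)$ be the set of classes, with $[u]\leq[v]$ if $uw\sim v$ for some $w$.
\end{definition}

\begin{theorem}\label{thm:coherence}
For every coherent datum, $P(f,h)$ is an upho lattice with core $M_n$. The covers of $[u]$ are the $n$ distinct elements $[ua]$, and $\Delta[u]=[u\,a\,f(a)]$. Conversely, every upho lattice with core $M_n$ is of this form.
\end{theorem}

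\begin{proof}
\emph{The order.} Suppose $u$ and $u'$ differ by a move. Since the $h_a$ are tree automorphisms, every extension of $u$ differs by a move from an extension of $u'$. Hence $\leq$ is well defined and transitive. It is a partial order graded by length, and the covers of $[u]$ are the classes $[ua]$.

\emph{The action of $G$.} By (C1) and (C2),
\[
g\big(a\,f(a)\,h_a(w)\big)=g(a)\,f(g(a))\,h_{g(a)}(\theta(g)w)
\]
for all $g\in G$ and $a\in A$. As $G$ is self-similar, it follows that $G$ preserves moves, and hence preserves $\sim$.

\emph{Cancellation.} We follow the pattern of Garside's argument for braids~\cite{Garside}. We claim that $au\sim bv$ if and only if one of the following holds:
\begin{itemize}
\item $a=b$ and $u\sim v$;
\item $a\neq b$, and there is a word $w$ with $u\sim f(a)h_a(w)$ and $v\sim f(b)h_b(w)$.
\end{itemize}
Write $au\approx bv$ for this condition. It implies $au\sim bv$, it is reflexive and symmetric, and it holds for moves. So it suffices to prove transitivity, assuming the claim for shorter words.

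Let $au\approx bv\approx cv'$. The only nontrivial case is $a\neq b\neq c$, with witnesses $w_1$ and $w_2$. Then $f(b)h_b(w_1)\sim v\sim f(b)h_b(w_2)$. By induction $h_b(w_1)\sim h_b(w_2)$, so $w_1\sim w_2$. Thus
\[
u\sim f(a)h_a(w_1),\qquad v'\sim f(c)h_c(w_1).
\]
This gives $au\approx cv'$, whether or not $a=c$, and proves the claim.

By the first alternative, $[v]\mapsto[uv]$ is an isomorphism from $P(f,h)$ onto $\up[u]$. So the poset is upho. By the second, any two distinct atoms have the join $[a\,f(a)]$, which covers all atoms. Therefore any two distinct covers of $x=[u]$ have the join $\Delta x=[u\,a\,f(a)]$.

\emph{Joins.} Let $x\lessdot y$ and $x\leq t$. We show that $y\vee t$ exists, by induction on the length of $[x,t]$. If $t=x$ this is clear. Otherwise choose $y'$ with $x\lessdot y'\leq t$. If $y'=y$, the join is $t$. If not, the pairs $\{y,t\}$ and $\{\Delta x,t\}$ have the same upper bounds, and the induction hypothesis applies to $y'\lessdot\Delta x$ and $y'\leq t$.

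For arbitrary $x$ and $t$, choose a saturated chain $0=x_0\lessdot\dots\lessdot x_k=x$. Then $x_{i+1}\vee t=x_{i+1}\vee(x_i\vee t)$ exists by induction on $i$. A join-semilattice with a least element and finite intervals is a lattice. Its core is $M_n$.

\emph{The converse.} Let $P$ be an upho lattice with core $M_n$ and set of atoms $A$, and choose the $\varphi_x$. Send a word $a_1\cdots a_k$ to the chain with elements $\varphi_{a_1}\cdots\varphi_{a_i}(0)$. This identifies $A^*$ with the tree of saturated chains from $0$. The group $G=\Aut(P)$ acts faithfully on this tree, and the section of $g$ at a letter $a$ is the automorphism $g|_a$ of the previous section. Put
\[
f(a)=\varphi_a^{-1}(\Delta0),\qquad h_a=\beta(a,f(a))^{-1}.
\]
Every $g\in G$ fixes $\Delta0=a\cdot f(a)$, so~\eqref{eq:assoc} gives (C1). Naturality~\eqref{eq:natural} gives (C2), with $\theta(g)=g|_{\Delta0}$. Since $\varphi_a\varphi_{f(a)}h_a=\varphi_{\Delta0}$ for all $a$, moves of words are exactly moves of chains. By Lemma~\ref{lem:connected}(1), two words are equivalent if and only if their chains have the same endpoint. Hence $P\cong P(f,h)$.
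\end{proof}

We shall detect the cells through their effect on $\Delta$.

\begin{lemma}\label{lem:tau}
Suppose that $h_{f(a)}=\id$ for all $a$. Define $\tau:A^*\to A^*$ by
\[
\tau(\eps)=\eps,\qquad \tau(au)=h_a^{-1}\big(f^2(a)\,\tau(u)\big).
\]
Then $\Delta[u]=\Delta[v]$ if and only if $\tau(u)\sim\tau(v)$.
\end{lemma}

\begin{proof}
Fix $b$ in the image of $f$ and put $t=b\,f(b)$. For every letter $a$ and word $w$,
\[
a\,t\,w\;\sim\;a\,f(a)\,f^2(a)\,w\;\sim\;t\,h_a^{-1}\big(f^2(a)\,w\big).
\]
By induction $ut\sim t\,\tau(u)$. Now use $\Delta[u]=[ut]$ and cancel $t$.
\end{proof}

The finiteness in the next statement is due to Hopkins and Lewis.

\begin{corollary}\label{cor:mult}
The multiplicable upho lattices with core $M_n$ are the lattices $P(f,\id)$ with trivial cells, so there are at most $n^n$ of them. In such a lattice $\tau$ applies $f^2$ to each letter. If it has exactly one pair $p,q$ of twin atoms, then $f(p)=f(q)$.
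\end{corollary}

\begin{proof}
When the cells are trivial, $\sim$ is a congruence and $P(f,\id)$ is a left-cancellative monoid. The converse follows from Proposition~\ref{prop:strict} and the last part of the proof of Theorem~\ref{thm:coherence}. The formula for $\tau$ is clear.

Two atoms are thus twins when they have the same image under $f^2$. Suppose $f(p)\neq f(q)$. These two letters have the same image under $f$, so they are twins, and $\{f(p),f(q)\}=\{p,q\}$. But then $f^2(p)=f^2(q)$ says that $f(p)=f(q)$, a contradiction.
\end{proof}

\section{Storing a set in a coherence cell}\label{sec:cells}

Let $n\geq3$. Take a set $C$ of $n-1$ \emph{colours}, with an involution $c\mapsto c^\dagger$ and a distinguished element $d$. The alphabet $A$ has two letters $p,q$ of colour $d$, and one letter of each other colour, which we name after its colour. We write $\bar a$ for the colour of a letter, and $\bar u$ for the colour word of a word. Let $f(a)$ be the letter of colour $\bar a^\dagger$, choosing $p$ if this colour is $d$.

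A word in $C$ is \emph{straight} if it has no factor $cc^\dagger$. It is \emph{reduced} if it is straight and does not end in $d^\dagger$. Let $V$ be the $\FF$-vector space with basis the reduced words. Fix \emph{any} linear form $\delta$ on $V$ with $\delta(\eps)=0$. This form will become the cell $h_q$.

The difficulty is that a cell must belong to the group $G$, while the conditions defining $G$ involve the cell. We resolve this by a recursion on length. Define linear operators $m\mapsto c\cdot m$ (for $c\in C$) and $D$ on $V$ by
\begin{align*}
c\cdot w&=cw\quad\text{if $cw$ is reduced}, & D\eps&=0,\\
d^\dagger\cdot\eps&=0, & D(cw)&=c\cdot Dw+[c=d]\,\delta(cw)\,\eps,\\
c\cdot(c^\dagger w)&=Dw+[c=d]\,\delta(w)\,\eps.
\end{align*}
Here $[c=d]$ is $1$ or $0$ according as $c=d$ or not. The three formulas on the left cover all cases. On words of length $k$, the operator $c\cdot{}$ uses $D$ in length $k-1$, and $D$ uses $D$ and $c\cdot{}$ in lengths at most $k-1$. Indeed, by the same induction, $c\cdot{}$ raises length by at most one and $D$ does not raise it.

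\begin{lemma}\label{lem:relation}
For all $c\in C$ and $m\in V$ we have $c\cdot(c^\dagger\cdot m)=Dm+[c=d]\,\delta(m)\,\eps$.
\end{lemma}

\begin{proof}
We may take $m$ to be a reduced word. If $c^\dagger m$ is reduced, the formula is part of the definition. If $m=\eps$ and $c=d$, both sides vanish.

The remaining case is $m=cw$. Then $c^\dagger\cdot m=Dw+[c^\dagger=d]\,\delta(w)\,\eps$. If $c^\dagger=d$ then $c\cdot\eps=0$, so in either case
\[
c\cdot(c^\dagger\cdot m)=c\cdot Dw=Dm+[c=d]\,\delta(m)\,\eps.\qedhere
\]
\end{proof}

For a linear form $\lambda$ on $V$, define a tree automorphism $g_\lambda$ of $A^*$ as follows. It keeps all colours, and in a word $a_1\cdots a_k$ it exchanges $p$ and $q$ in position $i$ exactly when
\[
\lambda\big(\bar a_1\cdot\bar a_2\cdots\bar a_{i-1}\cdot\eps\big)=1 .
\]
We have $g_\lambda g_\mu=g_{\lambda+\mu}$, and the section of $g_\lambda$ at $a$ is given by the form $m\mapsto\lambda(\bar a\cdot m)$. So the $g_\lambda$ form an abelian self-similar group $G$. Put
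\[
h_q=g_\delta,\qquad h_a=\id\quad\text{for }a\neq q.
\]

\begin{proposition}\label{prop:datum}
The triple $(G,f,h)$ is a coherent datum.
\end{proposition}

\begin{proof}
Let $g=g_\lambda$. Since $f$ depends only on colours, (C1) says that $g|_a$ fixes $f(a)$. This could fail only if $\bar a=d^\dagger$, and then it holds because $\lambda(d^\dagger\cdot\eps)=0$.

By Lemma~\ref{lem:relation}, the section $g|_{af(a)}$ is given by the form
\[
\lambda D+[\bar a=d]\,\lambda(\eps)\,\delta .
\]
The element $h_{g(a)}^{-1}h_a$ is trivial unless $\bar a=d$ and $\lambda(\eps)=1$, in which case it is $g_\delta$. So the terms in $\delta$ cancel, and $\theta(g_\lambda)=g_{\lambda D}$ for every $a$. This is (C2).
\end{proof}

We denote the resulting upho lattice by $P_\delta$. Lemma~\ref{lem:tau} applies to it, since $q$ is not in the image of $f$. On straight words the map $\tau$ is a convolution with $\delta$.

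\begin{lemma}\label{lem:convolution}
Let $u=a_1\cdots a_k$ be a word such that $\bar u$ is straight. Then $\tau(u)$ has colour word $\bar u$, and in a position $i$ of colour $d$ it has the letter $q$ if and only if
\[
\sum_{l<i,\ a_l=q}\delta(\bar a_l\cdots\bar a_{i-1})=1 .
\]
For two such words, $\Delta[u]=\Delta[v]$ if and only if $\tau(u)=\tau(v)$. In particular, $p,q$ is the only pair of twin atoms of $P_\delta$.
\end{lemma}

\begin{proof}
The map $f^2$ sends $q$ to $p$ and fixes the other letters. In the recursion for $\tau$, each letter $a_l=q$ causes $g_\delta$ to act on the suffix starting in position $l$. This changes the letter in a position $i\geq l$ of colour $d$ according to the value of $\delta$ on $\bar a_l\cdots\bar a_{i-1}\cdot\eps$. The word $\bar a_l\cdots\bar a_{i-1}$ is straight, and it does not end in $d^\dagger$ because it is followed by $d$. So it is reduced, and the vector in question is this word itself. The term $l=i$ vanishes since $\delta(\eps)=0$.

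No move applies to a word whose colour word is straight. So the second statement follows from Lemma~\ref{lem:tau}, and the third is its case of one-letter words.
\end{proof}

\begin{theorem}\label{thm:continuum}
For $n\geq4$ there are pairwise non-isomorphic upho lattices $P_S$ with core $M_n$, one for each set $S$ of positive integers. For $S\neq\emptyset$ they are not multiplicable. Hence $\kappa(M_n)=2^{\aleph_0}$.
\end{theorem}

\begin{proof}
Take $C=\{d,z\}\sqcup E$, where $E$ has $n-3\geq1$ elements. Let the involution exchange $d$ and $z$ and fix $E$. Let $\delta$ take the value $1$ on the reduced words
\[
d\,e\,d^k e'\qquad(k\in S,\ e,e'\in E),
\]
and $0$ on all other reduced words. Put $P_S=P_\delta$.

\emph{An invariant.} In any upho lattice with core $M_n$, say that an edge $s$ has kind $\mathsf d$ if it has a twin, kind $\mathsf z$ if it has no twin but $Fs$ has one, and kind $\mathsf e$ otherwise. For $k\geq1$, consider the saturated chains from $0$ whose edges have the kinds
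\[
\mathsf d\,\mathsf e\,\mathsf d^k\,\mathsf e\,\mathsf d .
\]
Let $N_k$ be the number of distinct elements $\Delta x$, as $x$ runs through the endpoints of these chains. It depends only on the isomorphism class of the lattice.

\emph{Its value.} In $P_S$ the edge $[u]\lessdot[ua]$ has kind $\mathsf d$, $\mathsf z$ or $\mathsf e$ according as $a\in\{p,q\}$, $a=z$ or $a\in E$. So the chains in question correspond to the words $u$ with $\bar u=d\,e\,d^ke'd$ for some $e,e'\in E$. These colour words are straight. The only factor of $\bar u$ on which $\delta$ can be nonzero is the prefix $d\,e\,d^ke'$. By Lemma~\ref{lem:convolution},
\[
\tau(u)=\begin{cases}
p\,e\,p^k e'\,q&\text{if $k\in S$ and $u$ begins with $q$},\\
p\,e\,p^k e'\,p&\text{otherwise}.
\end{cases}
\]
Hence $N_k=2(n-3)^2$ for $k\in S$, and $N_k=(n-3)^2$ for $k\notin S$. So $P_S$ determines $S$.

\emph{No monoid.} Suppose $P_S\cong P(f',\id)$. In this presentation too, the kind of an edge $[u]\lessdot[ua]$ is that of the atom $a$. There are two twin letters of kind $\mathsf d$ and $n-3$ letters of kind $\mathsf e$. By Corollary~\ref{cor:mult}, $\tau$ acts letter by letter and identifies the twins. Thus $N_k\leq(n-3)^2$ for all $k$, and $S$ is empty.
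\end{proof}

\begin{blanko}{What the cell remembers.}
For fixed $n$, the lattices $P_S$ have the same core and the same function $f$. Their presentations differ only in the cell $h_q$, and the set $S$ can be read back from the order alone. In particular, an upho lattice cannot in general be specified by a finite amount of data.
\end{blanko}

\begin{corollary}\label{cor:product}
Let $L$ be the core of an upho lattice, and let $n\geq4$ exceed the number of atoms of $L$. Then $\kappa(M_n\times L)=2^{\aleph_0}$.
\end{corollary}

\begin{proof}
Let $Q$ have core $L$. Then $P_S\times Q$ is an upho lattice with core $M_n\times L$. An edge starting at $v$ changes the first coordinate if and only if it lies in an interval $[v,w]$ isomorphic to $M_n$. The elements reached from $0$ along such edges form a copy of $P_S$. So the product determines $S$.
\end{proof}

\section{The upho lattices with three atoms}

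Let $A=\{p,q,z\}$. We have the following examples.
\begin{itemize}
\item $P_{\id}$ and $P_{\mathrm{const}}$ have trivial cells, with $f$ the identity and a constant function respectively.
\item $P_\sigma$ has $G=\{\id,\sigma\}$, where $\sigma$ exchanges $p$ and $q$ in the first position only. Here $f$ is constant with value $p$, and $h_p=h_q=\id$, $h_z=\sigma$. All sections of $\sigma$ at letters are trivial, so (C1) and (C2) hold, with $\theta$ trivial.
\item $\I_j$ is $P_\delta$ for $C=\{d,z\}$ with $d^\dagger=z$, where $\delta$ is the indicator function of the word $d^j$.
\item $\II_j$ is $P_\delta$ for $C=\{d,z\}$ with the trivial involution, where $\delta$ is the indicator function of the word $(dz)^j$.
\end{itemize}
In the last two cases $1\leq j\leq\infty$, and $j=\infty$ means $\delta=0$.

\begin{theorem}\label{thm:three}
Every upho lattice with core $M_3$ is isomorphic to exactly one of
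\[
P_{\id},\quad P_{\mathrm{const}},\quad P_\sigma,\quad \I_j,\quad \II_j\qquad(1\leq j\leq\infty).
\]
The multiplicable ones are $P_{\id}$, $P_{\mathrm{const}}$, $\I_\infty$ and $\II_\infty$. In particular $\kappa(M_3)=\aleph_0$.
\end{theorem}

\begin{proof}
\emph{Overview.} We attach three invariants to an upho lattice $P$ with core $M_3$: its pattern of twins, a function on colours, and a delay. Using Lemma~\ref{lem:extend} rank by rank, we show that each combination occurs for at most one lattice. At the end we compute the invariants of the examples.

\medskip
\emph{No twins, or three.} Suppose there are no twins, so that $F$ is injective on each star. We show that $F$ is injective on each $\In(y)$, by induction on the rank of $y$. If the stars of $x\neq x'$ shared an edge $v\lessdot y$, then $F(x\lessdot v)=F(x'\lessdot v)$, contrary to the induction hypothesis. By Lemma~\ref{lem:connected}(2), the set $\In(y)$ is therefore a star or has at most one element, and the claim follows.

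Suppose instead that any two edges in $\Out(x)$ are twins. Then $F$ is constant on each star, and hence on each $\In(y)$.

In both cases the bijections required by Lemma~\ref{lem:extend} always exist. So each case contains at most one lattice.

\medskip
\emph{Colours.} From now on each $\Out(x)$ contains exactly one pair of twins. Give these the colour $d$, and the third edge the colour $z$.

The colour of $Fs$ depends only on the colour of $s$. Since $P$ is upho, it is enough to compare the two twin edges at $0$. If an automorphism exchanges them, the claim is clear. If none does, then $P$ is multiplicable by Proposition~\ref{prop:strict}, and the claim follows from Corollary~\ref{cor:mult}. We obtain a function $\bar f:\{d,z\}\to\{d,z\}$.

The function $\bar f$ is not constant with value $z$, since then $F^2$ would be constant on $\Out(x)$. Suppose it is constant with value $d$. Then $F$ maps $\In(y)$ into the two $d$-edges at $y$. For two edges in the star of $x$, the colours of $\Out(x)$ tell us whether $F$ identifies them. As $F$ has only two possible values, Lemma~\ref{lem:connected}(2) then tells us this for any two edges in $\In(y)$. So Lemma~\ref{lem:extend} extends colour-preserving isomorphisms to colour-preserving isomorphisms, and this case contains at most one lattice.

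\medskip
\emph{Directions and the delay.} It remains to treat \emph{type} $\I$, where $\bar f$ is the transposition, and \emph{type} $\II$, where $\bar f$ is the identity. We call each edge \emph{right} or \emph{left}. In type $\I$ the right edges are the $d$-edges. In type $\II$ they are the $d$-edges starting in even rank and the $z$-edges starting in odd rank. In both types $F$ reverses directions.

Say that $x$ is \emph{branching} if it has two right edges. Along a chain of right edges every $c$-th element is branching, where $c=1$ in type $\I$ and $c=2$ in type $\II$.

Let $\partial(x)$ be the set of infinite chains of right edges from $x$, which we call \emph{rays}. A \emph{ball} in $\partial(x)$ is the set of rays with a given initial segment. Each ball is the disjoint union of two \emph{halves}, which are again balls. A right edge $s=(x\lessdot y)$ gives an injection $\xi\mapsto s\xi$ from $\partial(y)$ onto a ball of $\partial(x)$. Since $F^2$ preserves directions, applying $\Delta$ to each element of a ray gives a map
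\[
\Delta:\partial(x)\to\partial(\Delta x),\qquad\text{with}\qquad \Delta(s\xi)=(F^2s)(\Delta\xi).
\]

Let $b\leq\infty$ be the length of the longest initial segment common to all rays in $\Delta\partial(0)$. Any isomorphism from $P$ to the filter of a branching element preserves directions, so we get the same $b$ at every branching element. We have $b\geq1$ because twins have the same image. If $b$ is finite, the common segment ends at a branching element, so $c$ divides $b$. We call $j=b/c$ the \emph{delay}.

In type $\II$, an isomorphism from $P$ to the filter of an atom exchanges the two directions. So everything we prove about right rays also holds for left rays, with the same delay.

\medskip
\emph{Infinite delay.} Here $\Delta\partial(x)$ consists of a single ray $r(x)$, for every $x$. For a left edge $s=(x\lessdot y)$ put $\rho(s)=(Fs)\,r(x)\in\partial(y)$. We show that $\rho$ is constant on the left edges in $\In(y)$, by induction on the rank of $y$.

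The left edges in the star of $x$ are the edges $Fs$ with $s=(x\lessdot v)$ a right edge. There is at least one, and for each of them
\[
\rho(Fs)=(F^2s)\,r(v)=r(x).
\]
By Lemma~\ref{lem:connected}(2), it suffices to show that $r(x)=r(x')$ whenever the stars of $x$ and $x'$ share an edge $v\lessdot y$. If this edge is left, we have just seen it. If it is right, then $x\lessdot v$ and $x'\lessdot v$ are left edges, and by induction
\[
(v\lessdot y)\,r(x)=\rho(x\lessdot v)=\rho(x'\lessdot v)=(v\lessdot y)\,r(x').
\]

As $Fs$ is the first edge of $\rho(s)$, the map $F$ is constant on the left edges in $\In(y)$. It is also constant on the right edges: by symmetry in type $\II$, and because $y$ has only one left edge in type $\I$. So Lemma~\ref{lem:extend} extends direction-preserving isomorphisms, and each type contains at most one lattice of infinite delay.

\medskip
\emph{Finite delay: $\Delta$ is a similarity.} For $x$ branching, let $U_x\subset\partial(\Delta x)$ be the ball given by the common initial segment of $\Delta\partial(x)$. It has index $2^j$, meaning that it is obtained by halving $j$ times.

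The two halves of $\partial(x)$ are copies of $\partial(x_1)$ and $\partial(x_2)$, where $x_1,x_2$ are the next branching elements, $c$ steps above $x$. The rays in the image of either half share $b+c$ initial edges, while the rays in the whole image share only $b$. So the two halves of $\partial(x)$ are mapped into different halves of $U_x$. These halves of $U_x$ are the copies of $U_{x_1}$ and $U_{x_2}$.

By induction, $\Delta$ matches the binary tree of balls in $\partial(x)$ with the binary tree of balls in $U_x$. It is therefore a bijection onto a ball of index $2^j$, carrying balls onto balls. The same holds when $x$ is not branching, because then its right edge identifies $\partial(x)$ with the rays of a branching element.

\medskip
\emph{Finite delay: coordinates.} Let $\Omega(x)$ be the increasing union of
\[
\partial(x)\xrightarrow{\ \Delta\ }\partial(\Delta x)\xrightarrow{\ \Delta\ }\partial(\Delta^2x)\longrightarrow\cdots.
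\]
There is a canonical identification $\Omega(x)=\Omega(\Delta x)$. Since $j\geq1$, the balls of $\Omega(x)$ are nested like those of the $2$-adic field $\Q_2$.

For a right edge $s=(x\lessdot y)$, prefixing $s,F^2s,F^4s,\ldots$ gives an injection $s^*:\Omega(y)\to\Omega(x)$ carrying balls onto balls. It is surjective. Indeed, every ray in $\Delta\partial(x)$ begins with $F^2s$, and likewise at each $\Delta^mx$.

Define the \emph{transport} $\Omega(x)\to\Omega(y)$ along an edge $s=(x\lessdot y)$ to be $(s^*)^{-1}$ if $s$ is right, and
\[
\Omega(x)=\Omega(\Delta x)\xrightarrow{\ (Fs)^*\ }\Omega(y)
\]
if $s$ is left. Transport along $s$ followed by $Fs$ is the canonical identification $\Omega(x)=\Omega(\Delta x)$. For $s$ left this holds by definition. For $s$ right it holds because $s^*$ and $(F^2s)^*$ agree under the canonical identifications.

So moves do not change transport, and by Lemma~\ref{lem:connected}(1) all the $\Omega(x)$ are identified with $\Omega(0)$. We identify the balls of $\Omega(0)$ with those of $\Q_2$, so that $\partial(0)$ becomes $\Z_2$. Then $\partial(x)$ becomes a ball $B(x)\subset\Q_2$, subject to three rules:
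\begin{itemize}
\item $B(\Delta x)$ is the ball containing $B(x)$ with index $2^j$.
\item The right covers of $x$ receive the two halves of $B(x)$ if $x$ is branching. Otherwise the right cover receives $B(x)$.
\item A left cover $y$ of $x$ receives the ball containing $B(\Delta x)$ with index $2$ or $1$, according as $y$ is branching or not.
\end{itemize}
The last rule holds because $\Delta x$ is a right cover of $y$. In type $\II$, left rays give a second ball $B'(x)$, subject to the symmetric rules. Call $B(x)$ in type $\I$, and $(B(x),B'(x))$ in type $\II$, the \emph{label} of $x$.

The three edges in $\Out(y)$ are distinguished by their directions and the labels of their targets. These data depend only on the type, the delay, and the rank and label of $y$. Moreover, $F(x\lessdot y)$ is the edge of opposite direction whose target has the label of $\Delta x$, and that label is determined by the label of $x$. So for two lattices of the same type and delay, Lemma~\ref{lem:extend} extends isomorphisms preserving directions and labels. Each type and finite delay thus contains at most one lattice.

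\medskip
\emph{The examples.} By Lemma~\ref{lem:tau}, the lattice $P_{\id}$ has no twins, and in $P_{\mathrm{const}}$ all atoms are twins. In $P_\sigma$ we have $\tau(p)=\tau(q)=p$ and $\tau(z)=q$. So there is one pair of twins, and $\bar f$ is constant with value $d$.

The lattices $\I_j$ and $\II_j$ have the indicated types. Their chains of right edges from $0$ are the words with colours $ddd\cdots$ and $dzdz\cdots$ respectively. By Lemma~\ref{lem:convolution}, $\tau$ is constant on such words of any given length at most $cj$. For finite $j$ it is not constant on those of length $cj+1$. So the delay is $j$. Every possible combination of invariants therefore occurs exactly once in the list.

Finally, $P_{\id}$, $P_{\mathrm{const}}$, $\I_\infty$ and $\II_\infty$ have trivial cells, so they are multiplicable. Conversely, let $P(f,\id)$ have exactly one pair of twins $p,q$. By Corollary~\ref{cor:mult} we have $f(p)=f(q)$. If $f$ took all its values in $\{p,q\}$, then $f^2$ would be constant, which it is not. This excludes $P_\sigma$. Since $\tau$ acts letter by letter and identifies $p$ with $q$, the delay is infinite.
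\end{proof}

\begin{blanko}{A dyadic model.}\label{ex:dyadic}
Fix a finite $j\geq1$ and put $\mu=2^{j+1}$. Order the triples $(k,l,a)$, with $k,l\in\N$ and $a\in\Z/2^l$, by
\[
(k,l,a)\leq(k',l',a')\iff k\leq k',\quad l\leq l',\quad a'\equiv\mu^{k'-k}a\pmod{2^l}.
\]
The rank is $k+l$. After lifting $a$ to an integer, the map
\[
(i,m,x)\longmapsto(k+i,\ l+m,\ \mu^ia+2^lx)
\]
is an isomorphism onto the filter of $(k,l,a)$. So the poset is upho.

For $l\leq l'$, the join of $(k,l,a)$ and $(k',l',a')$ is $(m,l',\mu^{m-k'}a')$, where $m\geq k,k'$ is least such that $\mu^{m-k}a\equiv\mu^{m-k'}a'\pmod{2^l}$. Such an $m$ exists because both sides eventually vanish. The three atoms are covered by $(1,1,0)$, so the core is $M_3$, and
\[
\Delta(k,l,a)=(k+1,\,l+1,\,\mu a).
\]
The two edges raising $l$ are twins, and the type is $\I$. The element $\Delta(0,l,a)$ is independent of $a$ exactly when $l\leq j$. Hence this lattice is $\I_j$, and it is not multiplicable. The example in the introduction is the case $j=1$.
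\end{blanko}

\begin{thebibliography}{99}

\bibitem{BKW} M.~Batanin, J.~Kock and M.~Weber, \emph{Operadic categories as (pseudo)-simplicial groupoids}, arXiv:2606.15671.

\bibitem{BM} M.~Batanin and M.~Markl, \emph{Operadic categories and duoidal Deligne's conjecture}, Adv. Math. 285 (2015), 1630--1687.

\bibitem{dlST} M.~de la Salle and R.~Tessera, \emph{Characterizing a vertex-transitive graph by a large ball}, J. Topol. 12 (2019), 705--743.

\bibitem{FPZ} Z.~Fu, Y.~Peng and Y.~Zhang, \emph{The monoid representation of upho posets and total positivity}, arXiv:2411.04123.

\bibitem{GGSS} Y.~Gao, J.~Guo, K.~Seetharaman and I.~Seidel, \emph{The rank-generating functions of upho posets}, Discrete Math. 345 (2022), 112629.

\bibitem{GKW} R.~Garner, J.~Kock and M.~Weber, \emph{Operadic categories and d\'ecalage}, Adv. Math. 377 (2021), 107440.

\bibitem{Garside} F.~A.~Garside, \emph{The braid group and other groups}, Quart. J. Math. Oxford 20 (1969), 235--254.

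\bibitem{Hopkins:note} S.~Hopkins, \emph{A note on M\"obius functions of upho posets}, Electron. J. Combin. 29(2) (2022).

\bibitem{Hopkins:I} S.~Hopkins, \emph{Upho lattices I: examples and non-examples of cores}, Comb. Theory 5(2) (2025), \#6.

\bibitem{HL} S.~Hopkins and J.~B.~Lewis, \emph{Upho lattices II: ways of realizing a core}, arXiv:2506.03343.

\bibitem{Matsuoka} R.~Matsuoka, \emph{A non-multiplicable upho poset constructed from the Petersen graph}, arXiv:2606.17549.

\bibitem{Nekrashevych} V.~Nekrashevych, \emph{Self-similar groups}, Math. Surveys Monogr. 117, Amer. Math. Soc., 2005.

\bibitem{Stanley} R.~P.~Stanley, \emph{Theorems and conjectures on some rational generating functions}, European J. Combin. 119 (2024).

\end{thebibliography}

\end{document}
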